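\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{lensagain}{Theorem~\ref{lens}}
\newtheorem*{mainagain}{Theorem~\ref{main}}
\newtheorem*{modelagain}{Proposition~\ref{model}}
\newtheorem*{wecken}{Wecken's Theorem}
\newtheorem*{lensisom}{Isometry Theorem for Lens Spaces}
\newtheorem*{decomp}{Geometric Decomposition Theorem}
\newtheorem*{rigid}{Rigidity Theorem}
\newtheorem*{thurston}{Thurston's Classification Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[The Nielsen Conjecture in dimension three]{The Nielsen Conjecture for Homeomorphisms of 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

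\begin{document}

\begin{abstract}
The Nielsen Conjecture for Homeomorphisms says that every homeomorphism $f$ of a closed manifold is isotopic to one with exactly $N(f)$ fixed points, where $N(f)$ is the Nielsen number. We show that the conjecture is false. Every orientation reversing homeomorphism of a lens space of odd order $p>1$ has Nielsen number $1$, yet has at least two fixed points. We also prove that there are no other counterexamples among the homeomorphisms of closed, connected, orientable, irreducible $3$-manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Two fixed points of a map $f$ from a closed manifold $M$ to itself are in the same {\it Nielsen class} if some lift of $f$ to the universal cover fixes a point above each of them. The {\it Nielsen number} $N(f)$ is the number of classes whose fixed point index is non-zero. It is a homotopy invariant (see \cite{Ji}). For a homeomorphism $f$, let $m(f)$ denote the least number of fixed points of a homeomorphism isotopic to $f$. Then $m(f)\geq N(f)$.

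The {\it Nielsen Conjecture for Homeomorphisms} asserts that $m(f)=N(f)$ always holds (see \cite{JWW}). For surfaces, where the question goes back to Nielsen, this is a theorem of Jiang and Guo \cite{JG} (see also Ivanov \cite{Iv}). Kelly \cite{Ke} proved it in dimensions five and higher. In dimension three, the strongest result we know of is the following theorem of Jiang, Wang, and Wu.

\begin{theorem}\cite{JWW}\label{jww}
Let $M$ be a closed, orientable $3$-manifold which is Haken or geometric. Then $m(f)=N(f)$ for every orientation preserving homeomorphism $f$ of $M$.
\end{theorem}

By geometrization, Theorem~\ref{jww} applies to every closed, orientable, irreducible $3$-manifold. It leaves open what happens when such a manifold is achiral and $f$ reverses its orientation. Our first theorem shows that the conjecture then fails. By the {\it order} of a lens space we mean the order of its fundamental group.

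\begin{theorem}\label{lens}
Let $f$ be an orientation reversing homeomorphism of a lens space of odd order $p>1$. Then $N(f)=1$ and $m(f)=2$. Moreover, if $f$ has finitely many fixed points, then at least two of them have odd index.
\end{theorem}

The lens space $L(p,q)$ has an orientation reversing homeomorphism exactly when $q^2\equiv -1\pmod p$. Thus there are infinitely many counterexamples, beginning with $L(5,2)$, $L(13,5)$, and $L(17,4)$. The obstruction cannot be seen by homotopy theory of maps alone. Indeed, by the next theorem, each of these homeomorphisms is homotopic to a map with just one fixed point.

\begin{wecken}\cite{We}
Every self-map $f$ of a closed triangulated manifold of dimension at least three is homotopic to a map with exactly $N(f)$ fixed points.
\end{wecken}

Our second theorem determines $m(f)$ for every homeomorphism of a closed, orientable, irreducible $3$-manifold.

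\begin{theorem}\label{main}
Let $f$ be a homeomorphism of a closed, connected, orientable, irreducible $3$-manifold $M$. Then $m(f)=N(f)$, unless $f$ reverses orientation and $M$ is a lens space of odd order $p>1$, in which case $m(f)=N(f)+1=2$.
\end{theorem}

Our proof of Theorem~\ref{main} shares a step with the work of Flapan and Howards \cite{FH} on intrinsically chiral graphs. They use the characteristic decomposition and Mostow rigidity to trade an arbitrary orientation reversing homeomorphism for one of finite order, and then draw their conclusion from the topology of its fixed surface. We make a similar trade on each hyperbolic piece of the decomposition. We then join the fixed surfaces of the pieces, so that each Nielsen class is carried by a single surface, inside which its fixed points can be merged. For Theorem~\ref{lens} we use an isometry as a finite order model. It has no fixed surface, but it has two fixed points in one class. We compute a parity on this model which prevents any isotopy from bringing them together.

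Our treatment of Seifert fibered pieces follows the standard forms of \cite{JG} and \cite{JWW}, and the use of small flows to reduce a fixed set also comes from those papers. The parity is a count of double points labelled by covering transformations, in the manner of Wall \cite{Wl}. Following such a count through a deformation is familiar from spatial graph theory \cite{CG, JW}.

All homeomorphisms and isotopies are topological unless we call them smooth. We use the fact that a homeomorphism of a closed $3$-manifold can be approximated by diffeomorphisms \cite{Mu}, and is isotopic to any close enough approximation. We do not determine $m(f)$ for reducible or non-orientable manifolds.

Section 2 contains the proof of Theorem~\ref{lens}. In Section 3 we deduce Theorem~\ref{main} from a proposition about standard forms, and Section 4 is devoted to that proposition.

\bigskip

\section{Lens spaces}

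We regard $S^3$ as the unit sphere in $\mathbb{C}^2$, and $L=L(p,q)$ as its quotient by the maps
$$g_k(z_1,z_2)=(\zeta^k z_1,\zeta^{qk}z_2),\qquad \zeta=e^{2\pi i/p},\quad k\in\Z_p.$$
When $q^2\equiv-1\pmod p$, the isometry
$$a(z_1,z_2)=(z_2,\overline{z}_1)$$
satisfies $ag_k=g_{qk}a$. It therefore induces an orientation reversing isometry $f_0$ of $L$, which has order four. This is our finite order model.

\begin{lensisom}\cite{Bo, HR, Mc}
Every diffeomorphism of a lens space is smoothly isotopic to an isometry.
\end{lensisom}

\begin{lemma}\label{linear}
Let $f$ be an orientation reversing diffeomorphism of a lens space of order $p\geq 2$. Then the lens space can be identified with some $L(p,q)$, where $q^2\equiv-1\pmod p$, so that $f$ is smoothly isotopic to $f_0$.
\end{lemma}

\begin{proof}
We may assume that $f$ is an isometry. For $p=2$ the lemma holds because $O(4)-SO(4)$ is connected. Let $p>2$. The classification of lens spaces gives $q^2\equiv -1$, so $q\not\equiv\pm1$. Hence the coordinate planes are the only planes invariant under $g_1$, and a lift of $f$ permutes them. If it preserved both, it would be complex linear on exactly one. It would then conjugate $g_1$ to the diagonal map with entries $\zeta^{\pm1},\zeta^{\mp q}$, which is not one of the $g_k$. So the lift is $(\lambda z_2,\mu\overline z_1)$ or $(\lambda\overline z_2,\mu z_1)$ with $|\lambda|=|\mu|=1$. Conjugating the second coordinate replaces $q$ by $-q$ and turns the second form into the first. Finally, move $\lambda$ and $\mu$ to $1$.
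\end{proof}

For the rest of this section $p$ is odd and $p>1$. Since $(q-1)(q+1)\equiv-2$, both $q-1$ and $q+1$ are units in $\Z_p$. Any homeomorphism $b$ of $S^3$ with $bg_k=g_{qk}b$ for all $k$ satisfies
\begin{equation}\label{conj}
g_k^{-1}bg_k=g_{(q-1)k}\,b.
\end{equation}
Thus all lifts of a homeomorphism isotopic to $f_0$ are conjugate. It follows that there is at most one Nielsen class, and that any given lift fixes exactly one point above each fixed point.

The fixed points of $a$ are $\pm e$, where $e=(1,1)/\sqrt2$, and they are non-degenerate. So $f_0$ has two fixed points. Its Lefschetz number is $2$, and hence $N(f_0)=1$. The next proposition says that no isotopy can gather the fixed points into small clusters of even size.

\begin{prop}\label{parity}
Let $f_1$ be a diffeomorphism which is smoothly isotopic to $f_0$ and has non-degenerate fixed points. Then there do not exist open balls $U_i''\subseteq U_i'\subseteq U_i$ in $L$, with the $U_i$ disjoint, such that
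\begin{enumerate}
\item $f_1(U_i'')\subseteq U_i'$ and $f_1(U_i')\subseteq U_i$ for every $i$;
\item every fixed point of $f_1$ lies in some $U_i''$, and each $U_i''$ contains an even number of them.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that such balls exist. We will construct a finite set $X$, and show that $|X|$ is both even and odd.

Choose a smooth isotopy $f_u$, $0\leq u\leq 1$, which is stationary near its ends, and lift it to an isotopy $a_u$ of $S^3$ with $a_0=a$. Then $a_ug_k=g_{qk}a_u$ for all $u$. For a generic isotopy,
$$\Phi=\{(z,u)\in S^3\times[0,1] : a_u(z)=z\}$$
is a compact $1$-manifold which is cut out transversely, and on which $u$ is a Morse function with distinct critical values.

We close up $\Phi$ by attaching abstract intervals to its endpoints. An interval $J_0=[0,\pi]$ joins $(e,0)$ to $(-e,0)$. Because all lifts of $f_1$ are conjugate, the fixed points of $a_1$ above $U_i''$ lie in a single lift $\widetilde U_i''$ of that ball. We pair them off and join each pair by an interval. The result is a union of circles. Let $\Sigma$ be a union of abstract disks bounded by these circles, with corners at $\partial\Phi$.

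Extend $u$ to a Morse function $u:\Sigma\to[0,1]$ such that $u^{-1}(0)=J_0$ and $u^{-1}(1)$ is the union of the other intervals. We choose it to have no critical points on $\partial \Sigma$, and so that the critical values of $u$ and $u|\Phi$ are all distinct.

Next we construct a smooth map $\delta:\Sigma\times\R\to S^3$ satisfying
\begin{equation}\label{equiv}
\delta(\sigma,\tau+1)=a_{u(\sigma)}\,\delta(\sigma,\tau).
\end{equation}
For $\sigma=(z,u)\in\Phi$, let $\delta(\sigma,\tau)=z$. For $t\in J_0$, let
$$\delta(t,\tau)=e\cos t+n(\tau)\sin t,\qquad n(\tau)=\Big(i\cos\frac{\pi\tau}{2},\,-i\sin\frac{\pi\tau}{2}\Big).$$
This satisfies (\ref{equiv}) because $a(n(\tau))=n(\tau+1)$. The arcs $\delta(J_0,\tau)$ are the meridians from $e$ to $-e$ of the great $2$-sphere
$$Q=\{\re z_1=\re z_2\},$$
and they go once around $Q$ as $\tau$ increases by $4$.

On an interval joining two points of $\widetilde U_i''$, let $\delta(\cdot,0)$ be a path in $\widetilde U_i''$. Write $\widetilde U_i''\subseteq\widetilde U_i'\subseteq\widetilde U_i$ for the nested lifts of the balls. For $0\leq\tau\leq1$, let $\delta$ be a homotopy in $\widetilde U_i'$, fixing the endpoints, from this path to its image under $a_1$. Extend by (\ref{equiv}). Then on this interval
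\begin{equation}\label{small}
\delta(\sigma,\tau)\in\widetilde U_i\quad\text{for } 0\leq\tau\leq2.
\end{equation}

Since $\pi_1(S^3)=0$, we can extend $\delta(\cdot,0)$ over $\Sigma$. This determines $\delta(\cdot,1)$. Since $\pi_2(S^3)=0$, we can extend $\delta$ over $\Sigma\times[0,1]$, and then over $\Sigma\times\R$ by (\ref{equiv}). Maps satisfying (\ref{equiv}) are the sections of a smooth $S^3$-bundle over $\Sigma\times\R/\Z$. So we may take $\delta$ to be smooth, and independent of $u$ on collars of the attached intervals.

Now let $K=\{\pm1,\pm q\}\subseteq\Z_p$ and $K'=(1-q)K$. Each of these sets has four elements, none of them zero. Consider the sets
\begin{align*}
X&=\{(\sigma,\tau,k) : k\in K,\ g_k\delta(\sigma,\tau)\in\fix(a_{u(\sigma)})\}/\Z,\\
V&=\{(\sigma,\tau,\tau',j) : j\in K',\ 0\leq\tau'-\tau\leq1,\ \delta(\sigma,\tau')=g_j\delta(\sigma,\tau)\}/\Z,\\
H&=\{(\sigma,\sigma',\tau,k) : k\in K,\ u(\sigma)=u(\sigma'),\ \delta(\sigma',\tau)=g_k\delta(\sigma,\tau)\}/\Z.
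\end{align*}
Here the generator of $\Z$ adds $1$ to $\tau$ and $\tau'$, and multiplies $j$ and $k$ by $q$. It preserves the defining equations by (\ref{equiv}). All three sets are compact.

In each case the equation involving $\delta$ imposes three conditions. For $X$ they are imposed on a $3$-manifold with corners, and for $V$ and $H$ on a $4$-manifold with corners. For $H$ we are using that $\sigma\neq\sigma'$ at every solution, since $g_k$ acts freely, and that the critical values are distinct.

We can perturb $\delta$, away from $\partial\Sigma$ and from smaller collars, so that these equations are cut out transversely, in the interior and on every face. To see this, note that the equations for $V$ and $H$ compare the values of our section at two distinct points of $\Sigma\times\R/\Z$, except on the face $\tau'=\tau+1$. At a solution these points do not both lie over $\Phi$, because by (\ref{conj}) no $g_k\neq1$ takes a fixed point of $a_u$ to another one. So multijet transversality applies. On the face $\tau'=\tau+1$, as for $X$, we only need $(g_k\delta,u)$ to be transverse to $\Phi\subseteq S^3\times[0,1]$. This can be arranged because $u:\Sigma\to[0,1]$ is a submersion at the critical levels of $u|\Phi$. The solutions in the collars are found explicitly below, and they are transverse. Thus $X$ is finite, and $V$ and $H$ are compact $1$-manifolds.

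By (\ref{small}), none of the three sets has a point with $u=1$. Also $X$ has no point with $u=0$. Indeed, $g_ke\notin Q$ for $k\neq0$, because $qk\neq\pm k$.

\medskip

\noindent{\bf Claim 1:} $|X|$ is even.

\medskip

\noindent{\bf Proof of Claim 1:} We find the boundary of $V$. Since $g_j$ acts freely, $V$ has no points with $\tau'=\tau$ or with $\sigma\in\Phi$.

Suppose that $V$ has a point with $\sigma\in J_0$, and let $z=\delta(\sigma,\tau)$. The coordinates of $z$ and $g_jz=\delta(\sigma,\tau')$ have the same real parts. As $g_j$ rotates each coordinate non-trivially, it follows that $g_jz=\overline z$. In particular $z\neq\pm e$, and $g_jz$ lies on the meridian opposite to that of $z$. Hence $\tau'\equiv\tau+2\pmod 4$, contradicting $0\leq\tau'-\tau\leq1$.

So $\partial V$ consists of the solutions with $\tau'=\tau+1$. Write $j=(1-q)k$ with $k\in K$. By (\ref{equiv}) and (\ref{conj}), the equation then says that $\delta(\sigma,\tau)$ is fixed by $g_{-j}a_u=g_k^{-1}a_ug_k$. This is the equation defining $X$. Thus $|X|=|\partial V|$, which is even.

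\medskip

\noindent{\bf Claim 2:} $H$ has exactly two points with $u=0$, and both are transverse.

\medskip

\noindent{\bf Proof of Claim 2:} Using the action of $\Z$, we may take $k=1$ and $\tau\in\R/4\Z$. So we must count the points $z\in Q$ such that $z$ and $g_1z$ lie on a common meridian. Let $\theta=2\pi/p$ and $\psi=q\theta$. Note that $\theta\not\equiv\pm\psi\pmod{2\pi}$.

Write $n(\tau)=(ix,iy)$. The plane $P_\tau$ spanned by $e$ and $n(\tau)$ depends only on $\tau$ modulo $2$. It is the common kernel of the forms $\re z_1-\re z_2$ and $y\im z_1-x\im z_2$. Evaluating these on $g_1(1,1)$ and $g_1n(\tau)$, we see that $P_\tau\cap g_1P_\tau\neq0$ exactly when
\begin{align*}
d(\tau)&=\det\begin{pmatrix}\cos\theta-\cos\psi& y\sin\theta-x\sin\psi\\ y\sin\psi-x\sin\theta& xy(\cos\theta-\cos\psi)\end{pmatrix}\\
&=-(1-\cos\theta\cos\psi)\sin\pi\tau-\sin\theta\sin\psi
\end{align*}
vanishes. Since $\cos(\theta\pm\psi)<1$, we have $|\sin\theta\sin\psi|<1-\cos\theta\cos\psi$. So $d$ has exactly two zeros modulo $2$, and they are simple. At each zero the planes meet in just a line, since $g_1e\notin Q$. Thus their great circles cross at a non-zero angle. Because $d'(\tau)\neq0$, the circles pass through each other with non-zero speed, which is the required transversality.

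The two zeros are accounted for by the vectors
$$v=\Big(1+i\cot\frac\theta2,\ 1+i\cot\frac\psi2\Big),\qquad w=\Big(1-i\tan\frac\theta2,\ 1-i\tan\frac\psi2\Big).$$
These satisfy $g_1v=-\overline v$ and $g_1w=\overline w$, and they lie in different planes $P_\tau$ because $\cos\theta\neq\cos\psi$. After normalizing, $v$ and $-\overline v$ lie on the same meridian, while $w$ and $\overline w$ lie on opposite meridians. Hence the solutions are $z=\pm v/|v|$.

\medskip

\noindent{\bf Claim 3:} $|X|$ is odd.

\medskip

\noindent{\bf Proof of Claim 3:} The map $(\sigma,\sigma',\tau,k)\mapsto(\sigma',\sigma,\tau,-k)$ is a free involution of $H$, so the quotient is a compact $1$-manifold. By Claim 2, it has one boundary point with $u=0$. Each of its other boundary points has a unique representative with $\sigma'\in\Phi$. As $\sigma'$ runs over the points of $\Phi$ at level $u$, the point $\delta(\sigma',\tau)$ runs once over $\fix(a_u)$. So these boundary points correspond bijectively to the points of $X$. Thus $|X|+1$ is even.

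\medskip

Claims 1 and 3 contradict each other, and this proves the proposition.
\end{proof}

\begin{remark}
It is essential that each $f_u$ is injective. Otherwise a solution of the equation for $H$ at time $\tau+1$ need not come from a solution at time $\tau$, and $H$ acquires further boundary points. This is why there is no conflict with Wecken's Theorem.
\end{remark}

\begin{lensagain}
Let $f$ be an orientation reversing homeomorphism of a lens space of odd order $p>1$. Then $N(f)=1$ and $m(f)=2$. Moreover, if $f$ has finitely many fixed points, then at least two of them have odd index.
\end{lensagain}

\begin{proof}
By Lemma~\ref{linear}, $f$ is isotopic to $f_0$. Hence $N(f)=1$ and $m(f)\leq2$, and it remains to prove the last assertion. The indices of the fixed points add up to $2$. So if the assertion fails, then $f$ has finitely many fixed points $x_i$, all of even index.

Choose disjoint open balls $U_i$ about the $x_i$. Choose smaller balls $U_i''\subseteq U_i'\subseteq U_i$ about $x_i$ such that $f(\mathrm{cl}(U_i''))\subseteq U_i'$ and $f(\mathrm{cl}(U_i'))\subseteq U_i$. Let $f_1$ be a diffeomorphism close to $f$ with non-degenerate fixed points. Then $f_1$ satisfies the same inclusions, and all of its fixed points lie in the $U_i''$. Those in $U_i''$ have indices $\pm1$ adding up to the index of $x_i$, so there is an even number of them. By Lemma~\ref{linear}, this contradicts Proposition~\ref{parity}.
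\end{proof}

\bigskip

\section{Realizing the Nielsen number}

We now turn to Theorem~\ref{main}. The following definition describes the fixed surface of a reflection, together with the ways in which such a surface can end when only part of the manifold is reflected.

\begin{definition}
Let $f$ be a homeomorphism of a $3$-manifold. A {\it mirror} of $f$ is a compact, connected, locally flat surface $S$ with $f(S)=S$ and $\chi(S)\leq0$, together with disjoint half-open collars of its boundary circles, such that the following hold.
\begin{enumerate}
\item The set $S\cap\fix(f)$ is open in $\fix(f)$. Near this set $f$ {\it exchanges the sides} of $S$. That is, $S$ is the zero section of an embedded interval bundle $N$, and no nearby point of $N-S$ is sent to a point of $N$ on its own side of $S$.
\item The map $f$ preserves each circle of each collar. It is the identity on the complement of the collars in $S$, which we call the {\it core}.
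\item Each collar is plain or pronged. It is {\it plain} if it contains no fixed points. It is {\it pronged} if its fixed points form finitely many arcs running across it and, when $f$ is followed by a small push of the interior of the collar towards the core, the fixed points left on the boundary circle have negative total index.
\end{enumerate}
If $S$ is an annulus with plain collars, we allow the core to be a circle. A mirror is {\it null} if $\chi(S)=0$ and all of its collars are plain.
\end{definition}

\begin{prop}\label{model}
Let $M$ be a closed, connected, orientable, irreducible $3$-manifold with infinite fundamental group. Then every orientation reversing homeomorphism of $M$ is isotopic to a homeomorphism $f$ with the following properties.
\begin{enumerate}
\item The set $\fix(f)$ consists of finitely many isolated points of non-zero index, together with the fixed points in finitely many disjoint mirrors.
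\item Apart from those in null mirrors, no two components of $\fix(f)$ belong to the same Nielsen class.
\end{enumerate}
\end{prop}

The second property is the one which fails for the model $f_0$ of Section 2. It allows us to treat each component separately, using the next lemma. We postpone the proof of Proposition~\ref{model} to Section 4.

\begin{lemma}\label{reduce}
Let $S$ be a mirror of $f$. By an isotopy supported near $S$, the fixed points in $S$ can be removed if $S$ is null, and can be replaced by a single fixed point of negative index otherwise.
\end{lemma}

\begin{proof}
Choose a vector field $\xi$ on $S$ which is transverse to the circles of the collars. If the core is a circle, let $\xi$ cross the annulus without vanishing. Otherwise let $\xi$ point towards the core in every collar. In that case we give $\xi$ no zeros if $\chi(S)=0$, and a single zero of index $\chi(S)$ inside the core if $\chi(S)<0$.

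Let $Z\subseteq S$ be a closed set containing $\partial S$ and the zeros of $\xi$. Multiply $\xi$ by a non-negative smooth function which vanishes exactly on $Z$, and let $h_Z$ be the flow of this field for a short time. Extend $h_Z$ to a homeomorphism close to the identity which is supported in $N$ and preserves the sides of $S$.

Since $f$ exchanges the sides, $h_Z\circ f$ has no new fixed points off $S$. In the core its fixed points are the points of $Z$, because the time is short. In a collar, $f$ keeps each point on its circle, and $h_Z$ moves every point outside $Z$ off its circle. Hence the fixed point set of $h_Z\circ f$ near $S$ is $Z\cap\fix(f)$.

First let $Z$ consist of $\partial S$ and the zeros of $\xi$. If $S$ is null, then no fixed points remain. If $S$ is not null, we see that the index of $S\cap\fix(f)$ is $\chi(S)$ plus a negative number for each pronged collar. So this index is negative.

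In the latter case, choose a tree $\Theta\subseteq S\cap\fix(f)$ which contains the zeros of $\xi$ and the fixed arcs of all pronged collars, and take $Z=\partial S\cup\Theta$ instead. The fixed point set near $S$ becomes $\Theta$. Since $\Theta$ is a tame tree, the space obtained by collapsing it to a point can be identified with the original manifold, by a homeomorphism which is the identity outside a thin neighborhood of $\Theta$. The induced homeomorphism has one fixed point in place of $\Theta$. It differs from $h_Z\circ f$ only inside a ball, so the two are isotopic by the Alexander trick.
\end{proof}

\begin{mainagain}
Let $f$ be a homeomorphism of a closed, connected, orientable, irreducible $3$-manifold $M$. Then $m(f)=N(f)$, unless $f$ reverses orientation and $M$ is a lens space of odd order $p>1$, in which case $m(f)=N(f)+1=2$.
\end{mainagain}

\begin{proof}
By Theorem~\ref{jww} and geometrization \cite{MT}, we may assume that $f$ reverses orientation.

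If $\pi_1(M)$ is infinite, apply Proposition~\ref{model}, and then apply Lemma~\ref{reduce} to every mirror. The remaining fixed points have non-zero index and lie in distinct Nielsen classes. So there are exactly $N(f)$ of them.

If $\pi_1(M)$ is finite, then $M$ is spherical. The only spherical $3$-manifolds with an orientation reversing homeomorphism are $S^3$ and certain lens spaces \cite{NR, Mc}. On $S^3$ we have $N(f)=1$, and $f$ is isotopic to a glide reflection of $\R^3\cup\{\infty\}$, which fixes only $\infty$.

On a lens space of even order, $f$ is isotopic to $f_0$ by Lemma~\ref{linear}. Each lift $g_ka$ fixes exactly two points. These are antipodal and non-degenerate, and they are identified by $g_{p/2}=-1$. So each Nielsen class of $f_0$ is a single point of index $\pm1$, and $m(f)=N(f)$. Lens spaces of odd order are covered by Theorem~\ref{lens}.
\end{proof}

\bigskip

\section{Proof of Proposition~\ref{model}}

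We first collect the results that we need about $3$-manifolds and surfaces. We refer to \cite{Sc} for the geometry of Seifert fibered spaces and torus bundles.

\begin{decomp}\cite{JS, Jo, MT}
Let $M$ be a closed, orientable, irreducible $3$-manifold. Up to isotopy, there is a unique minimal family of disjoint incompressible tori which cuts $M$ into pieces that are Seifert fibered or have hyperbolic interior of finite volume.
\end{decomp}

\begin{rigid}\cite{Mo, Pr, Wa, GMT}
Every homeomorphism of an orientable hyperbolic $3$-manifold of finite volume is isotopic to an isometry.
\end{rigid}

\begin{thurston}\cite{Th, Wu, JWW}
Let $\varphi$ be a homeomorphism of a compact hyperbolic $2$-orbifold, not necessarily orientable, whose singular points are cone points. After an isotopy, $\varphi$ preserves a family of disjoint essential two-sided curves, and on each invariant complementary piece it is isotopic to a periodic or pseudo-Anosov map. Each piece is hyperbolic, or is a M\"obius band, or is a disk with two cone points of order two.
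\end{thurston}

In the last statement, cone points are treated as marked points, and a one-sided reducing curve is replaced by the boundary of its neighborhood.

We also use three standard facts. Homotopic homeomorphisms of a closed Haken manifold are isotopic, and the same holds for a Haken manifold with boundary if everything is fixed on the boundary \cite{Wa}. A homeomorphism of a Haken Seifert fibered space with hyperbolic base is isotopic to one taking fibers to fibers \cite{Sc}. Finally, a closed aspherical Seifert fibered space with an orientation reversing homeomorphism has Euler number zero \cite{NR}, and so is Haken.

\begin{modelagain}
Let $M$ be a closed, connected, orientable, irreducible $3$-manifold with infinite fundamental group. Then every orientation reversing homeomorphism of $M$ is isotopic to a homeomorphism $f$ with the following properties.
\begin{enumerate}
\item The set $\fix(f)$ consists of finitely many isolated points of non-zero index, together with the fixed points in finitely many disjoint mirrors.
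\item Apart from those in null mirrors, no two components of $\fix(f)$ belong to the same Nielsen class.
\end{enumerate}
\end{modelagain}

\begin{proof}
We change the homeomorphism by a sequence of isotopies, calling it $f$ at every stage. From now on the letter $a$ denotes a lift of $f$ to the universal cover $\widetilde M$.

\bigskip

\noindent{\bf Step 1: We deal with tori whose sides are exchanged, with flat manifolds, and with torus bundles.}

\bigskip

Call an incompressible torus $T$ {\it turned} if $f$ preserves $T$ and exchanges its sides. Then $f|T$ preserves orientation, and we isotope $f$ so that $f|T$ is affine. If $1$ is an eigenvalue of the linear part, then the fixed set in $T$ is empty, or is $T$, or consists of circles near which $f|T$ is a shear. These give null mirrors. Otherwise the fixed points in $T$ have index $\pm1$, and a lift of $f|T$ fixes only one point. The corresponding lift of $f$ exchanges the sides of a plane which separates $\widetilde M$. So each of these points is an entire Nielsen class.

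Suppose that $M$ is flat. By Bieberbach's theorem $f$ is homotopic, and hence isotopic, to an affine map. The fixed set of a lift $a$ is then an affine subspace. If it is a point, it gives an entire Nielsen class of index $\pm1$. If it is larger, the eigenvalues of $a$ are $1$, $\lambda$, and $-1/\lambda$.

When $\lambda\neq\pm1$, the fixed set covers a circle, and near this circle $f$ preserves a coordinate running along it. A small push in that direction removes the circle. When $\lambda=\pm1$, consider the plane through $\fix(a)$ parallel to the generalized eigenspace of $1$. The lift $a$ exchanges its sides, and acts on it as the identity or as a shear. In the first case the plane covers a closed flat surface. In the second case a strip about the fixed line covers an annulus, since the holonomy along the line commutes with the shear. Either way we have a null mirror.

Next suppose that $M$ is a torus bundle which is not flat. Nil manifolds have non-zero Euler number, so the monodromy is Anosov and the fibration is unique up to isotopy. We may therefore assume that $f$ covers a non-trivial rotation or a reflection of the base circle. In the first case there are no fixed points, and in the second they all lie on two turned tori.

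From now on we assume that $M$ is neither flat nor a torus bundle.

\bigskip

\noindent{\bf Step 2: We cut $M$ into blocks and seams.}

\bigskip

Isotope $f$ to preserve the tori of the geometric decomposition. Each piece is hyperbolic, or is Seifert fibered over a hyperbolic orbifold, or is a twisted $I$-bundle over the Klein bottle. On each invariant piece of the second kind, make $f$ fiber preserving, apply Thurston's Classification Theorem to the base, and add the tori lying over the resulting curves to our family.

Now thicken every torus of the family to a product $T\times I$, which we call a {\it seam}. The closures of the components of the complement of the seams are called {\it blocks}. We may assume that $f$ permutes the seams and permutes the blocks. Fixed points occur only in those which are invariant.

\bigskip

\noindent{\bf Step 3: We put $f$ into a standard form on each invariant block $P$.}

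\bigskip

If $P$ is hyperbolic, identify it with the complement of cusp neighborhoods of equal small volume. By the Rigidity Theorem, we can make $f|P$ an isometry, which necessarily has finite order.

If $P$ is a twisted $I$-bundle over the Klein bottle, we can make $f|P$ an isometry of a flat metric. The two Seifert fibrations of $P$ give two slopes on $\partial P$. The map $f$ preserves the direction of one and reverses that of the other. We fiber $P$ by the slope whose direction is preserved.

Now let $P$ be any invariant Seifert fibered block, with base $B$ and induced map $\varphi:B\to B$. If $\varphi$ is periodic, we take it to be an isometry of a hyperbolic or flat metric with geodesic boundary, and we call $P$ {\it periodic}. This includes the twisted $I$-bundles.

If $\varphi$ is pseudo-Anosov, start with the usual model on the punctured orbifold, replace each puncture by its circle of directions, and attach a collar to that circle. On an invariant collar, interpolate linearly to an isometry of the outer boundary, preserving each circle of the collar. There are three cases.
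\begin{itemize}
\item If $\varphi$ reverses the circle, we interpolate to a reflection, so that the fixed set in the collar consists of two arcs running across it.
\item If $\varphi$ rotates the prongs non-trivially, we interpolate to a rotation without creating fixed points.
\item If $\varphi$ preserves the orientation of the circle and fixes the prongs, we interpolate to the identity, which we reach halfway across. The fixed set is the outer half of the collar together with finitely many arcs running across the inner half. We call this a {\it fixed-prong collar}.
\end{itemize}

Either $P$ has boundary or its Euler number is zero. So we can write $\widetilde P=\widetilde B\times\R$, where covering transformations have the form $(w,t)\mapsto(\gamma w,\pm t+c)$ and regular fibers have length $1$. By a straight line isotopy in each fiber, we arrange that each lift of $f|P$ has the form
$$a(w,t)=(\widetilde\varphi(w),\ \pm t+\theta(w)).$$
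As $f$ reverses orientation, the sign is negative exactly when $\widetilde\varphi$ preserves orientation.

We can still alter $\theta$ by sliding along the fibers, and we do so three times. First, we make $f$ affine on each invariant boundary torus. The other two slides will be the identity on $\partial P$.

Second, consider a strip in $\widetilde B$ covering a fixed-prong collar, and a lift $a$ with fixed points over it. On this strip replace $\theta$ by $(\theta+\theta\circ\widetilde\varphi)/2$. The change is periodic, so it comes from a slide over the collar, and it does not affect the fixed points. The graph of the old function $\theta/2$ is now invariant under $a$. Thus the fixed points over the collar lie on invariant annuli transverse to the fibers, whose sides are exchanged.

Third, let $R\subseteq B$ be the set of fixed points of $\varphi$ at which $\varphi$ reverses the local orientation. This is a finite graph, among whose vertices we include its isolated points, its endpoints, and its cone points. The map $f$ rotates each fiber over $R$. We slide near $R$ so that this rotation is non-trivial over each vertex outside $\partial B$, and is trivial over only finitely many points of each edge.

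\bigskip

\noindent{\bf Step 4: We describe how a lift of $f$ acts on a block.}

\bigskip

Call a fixed point of $f$, or a point above it, {\it principal} if it lies in a hyperbolic block, or if it lies in a Seifert fibered block and $f$ reverses the fiber through it. The other fixed points in the blocks form finitely many regular fibers over $R$.

Let $a$ preserve a component $\widetilde P$ of the preimage of a block. We prove the following two statements.

\medskip

\noindent(A) {\it If $a$ has a principal fixed point in $\widetilde P$, then $\fix(a)\cap\widetilde P$ is connected, and it meets every boundary plane of $\widetilde P$ that $a$ preserves. If it is a single point, then its index is non-zero.}

\medskip

\noindent(B) {\it If $a$ preserves two boundary planes of $\widetilde P$ and has no principal fixed point in $\widetilde P$, then $P$ is periodic, and $\widetilde\varphi$ is the reflection in a geodesic segment joining the two corresponding boundary lines of $\widetilde B$.}

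\medskip

Suppose that $P$ is hyperbolic. An orientation reversing isometry of $\mathbb H^3$ with a fixed point is either a reflection in a plane, or has a single fixed point, of index $1$, and preserves no horosphere. The fixed plane of a reflection meets $\widetilde P$ in a connected set, and it meets every invariant horosphere. This gives (A). If $a$ preserves two boundary horospheres, it fixes the shortest segment between them. So the situation in (B) does not arise.

In a Seifert fibered block, a lift which reverses the fibers fixes exactly one point over each fixed point of $\widetilde\varphi$, and the indices agree. So (A) can be checked in $\widetilde B$.

Suppose that $P$ is periodic. An orientation preserving isometry of $\widetilde B$ with a fixed point is either the identity, or a rotation with one fixed point, of index $1$, and no invariant boundary line. This gives (A). Now let $\widetilde\varphi$ preserve two boundary lines. If $B$ is hyperbolic, then $\widetilde\varphi$ fixes their common perpendicular. Under the hypothesis of (B) it is not the identity, so it is the reflection in this segment. If $B$ is flat, then $\widetilde B$ is a strip, and $a$ preserves the direction of the fibers by our choice of fibration. So $\widetilde\varphi$ reverses orientation, and again it is the reflection in a perpendicular segment. This gives (B).

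Suppose that $\varphi$ is pseudo-Anosov. Collapse each lifted collar in $\widetilde B$ to a point. In the singular flat metric, any two points of the resulting space are joined by a unique geodesic. If $\widetilde\varphi$ fixed two points, it would preserve the geodesic between them. This is impossible, since it multiplies the two transverse measures by factors different from $1$. So $\widetilde\varphi$ has at most one fixed point or invariant collar in all, and (B) does not arise. If an orientation preserving lift has a fixed point in a collar, then this is a fixed-prong collar, and its fixed set is connected and contains the boundary line. If it fixes a point outside the collars, then this point has $k\geq2$ prongs in $\widetilde B$, and its index is $1$ or $1-k$. This gives (A).

\bigskip

\noindent{\bf Step 5: We put $f$ into a standard form on the seams, and join fixed surfaces by bridges.}

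\bigskip

If $f$ preserves a seam and exchanges its ends, we isotope $f$ inside it so that the middle torus is turned, and we proceed as in Step 1. There are no other fixed points in such a seam.

Suppose that $f$ preserves both ends of a seam. By Step 3 it is affine on both. We choose the product structure $T\times I$ so that the two affine structures agree, and isotope $f$ relative to the boundary to the linear interpolation between its two ends. The linear part has determinant $-1$, and it has finite order or preserves a fiber slope. So its eigenvalues are $1$ and $-1$. In suitable coordinates each lift is
$$(x,y,s)\mapsto(x+\alpha(s),\ -y+\beta(s),\ s),$$
where $\alpha$ and $\beta$ are affine functions. The strips $y=\beta(s)/2$ cover disjoint invariant annuli running across the seam. We call these annuli {\it bands}. They contain all the fixed points in the seam. Each is pointwise fixed or has finitely many fixed circles.

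In a periodic block, consider a component of $R$ which is an arc with both ends on $\partial B$ and which contains no cone point. We call the annulus over such an arc a band as well.

The map $f$ preserves every band and each of its boundary circles, and exchanges its sides. Two bands can meet only along common boundary circles. A {\it bridge} is an annulus made of consecutive bands, such that both of its boundary circles consist of principal fixed points, and on which $f$ is isotopic to the identity relative to the boundary. Distinct bridges are disjoint.

We now isotope $f$ to be the identity on every bridge. We extend each isotopy over a thin product neighborhood of the bridge, preserving its two sides. Since $f$ exchanges the sides, no fixed points are created off the bridges. This is our final homeomorphism.

\bigskip

\noindent{\bf Step 6: We prove property (1).}

\bigskip

Turned tori were handled in Step 1, and the remaining isolated fixed points have non-zero index by (A). The rest of $\fix(f)$ is made up of the following sets:
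\begin{itemize}
\item totally geodesic surfaces in hyperbolic blocks;
\item surfaces transverse to the fibers in periodic blocks;
\item annuli with arcs attached, lying over fixed-prong collars;
\item pointwise fixed bands;
\item finitely many circles, in bands or over edges of $R$.
\end{itemize}
Each surface in this list has non-positive Euler characteristic, and $f$ exchanges its sides.

Let $c$ be a fixed circle on the boundary of a block. On each side of the torus there is one invariant annulus adjacent to $c$ whose sides are exchanged. It lies in one of the surfaces listed, or in a band, or over an edge of $R$. If we take it thin enough, it is either pointwise fixed or is a plain collar. The fixed circles which are not on such a torus have plain collars on both sides. Hence each component of $\fix(f)$ which is not a point lies in a surface $S$ with $\chi(S)\leq0$ satisfying the first two conditions for a mirror. Each collar of $S$ is plain or lies over the inner half of a fixed-prong collar.

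We must check that collars of the latter kind are pronged. Suppose the puncture has $k\geq1$ prongs. In the base, push the interior of the inner half away from the circle of directions, and replace the outer half by a disk on which the map has a single attracting fixed point. The fixed points in this disk and on the circle of directions together have the index $1-k$ of a $k$-pronged singularity. So those on the circle have total index $-k$. The collar of $S$ is a finite cover of the collar in the base, and indices in $M$ agree with those in the base. Hence the total index on its boundary circle is negative.

Thus $S$ is a mirror, and by taking the plain collars thin we make the mirrors disjoint. This proves property (1). Observe also that a mirror containing no principal fixed point is null.

\bigskip

\noindent{\bf Step 7: We prove property (2).}

\bigskip

By Step 1 and the last observation, it suffices to show that any two principal fixed points in the same Nielsen class lie in the same component of $\fix(f)$.

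The lifted blocks and seams are the vertices and edges of a tree. Suppose that some lift $a$ has principal fixed points $z$ and $z'$ which project to different components of $\fix(f)$. Choose them so that the distance in the tree between their blocks is as small as possible. By (A), this distance is positive.

The lift $a$ preserves every block, seam, and boundary plane along the path from $z$ to $z'$. No intermediate block contains a principal fixed point of $a$, since such a point could replace $z$ or $z'$ and shorten the distance. So (B) applies to every intermediate block, and provides a geodesic segment in its base.

We claim that none of these segments contains a point $w$ above a cone point. Suppose that one does. Let $\gamma$ be a covering transformation of that block which acts on $\widetilde B$ as a non-trivial rotation $\rho$ about $w$. Both $a$ and $\gamma$ translate the line $\{w\}\times\R$. Hence the covering transformation $a\gamma a^{-1}\gamma^{-1}$ fixes this line pointwise, and so is trivial. Thus $\rho$ commutes with the reflection $\widetilde\varphi$, which forces $\rho$ to be a half turn. It follows that $\gamma$ exchanges the two boundary planes at the ends of the segment. Now $\gamma(z')$ is a fixed point of $a$ with the same image in $M$ as $z'$, and its block is closer to that of $z$. This contradicts our choice, and proves the claim.

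Therefore each segment projects to an arc which is a component of $R$, and the strip over it covers a band. Each seam on the path also contains an $a$-invariant strip which covers a band. On every boundary plane along the path, $a$ has exactly one invariant line whose sides it exchanges. So these strips fit together edge to edge, and form one strip running from the block of $z$ to the block of $z'$.

By (A), the lift $a$ has fixed points on the first and last boundary planes. Hence both edges of this strip are pointwise fixed by $a$, and they are joined to $z$ and $z'$ in $\fix(a)$. The strip therefore covers an annulus on which $f$ is isotopic to the identity relative to the boundary. This annulus is a bridge, so it is pointwise fixed by Step 5. Thus $z$ and $z'$ project to the same component of $\fix(f)$. This contradiction proves property (2).
\end{proof}

\bigskip

\renewcommand{\refname}{References cited}
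\end{document}
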